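\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Weighted Erd\H{o}s--Kac Moments via a Differential Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending work of Granville and Soundararajan, Fan obtained uniform asymptotic formulas for the moments of a strongly additive function $f$, bounded on the primes, under a nonnegative multiplicative weight $\alpha$. We give a short and self-contained proof of his theorem. One approximate differential equation determines the mean value of $\alpha(n)e^{zf(n)}$ for small complex $z$, and Cauchy's formula then gives the moments. The argument also removes a factor $\log\log\log x$ from the error term, widens the range of uniformity, and dispenses with one of the four hypotheses on $\alpha$.
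\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}
Let $\omega(n)$ count the primes dividing $n$. Erd\H{o}s and Kac \cite{EK} discovered in 1940 that when $n$ is drawn uniformly from the positive integers up to $x$, the law of
\[\frac{\omega(n)-\log\log x}{\sqrt{\log\log x}}\]
tends to the standard Gaussian law as $x\to\infty$. Proofs by moments were given by Delange \cite{Del53}, Halberstam \cite{Hal} and Billingsley \cite{Bil}. Granville and Soundararajan \cite{GS} then arranged the calculation so that the order $m$ of the moment may be as large as $(\log\log x)^{1/3}$.

The moments can also be read off from their generating function, as Delange \cite{Del59} did for fixed $m$. Gorodetsky \cite{Gor} combined Selberg's formula for $\sum_{n\le x}e^{z\omega(n)}$ with a saddle point analysis to treat $m\ll\log\log x$, and showed that the Gaussian approximation fails beyond the exponent $1/3$.

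One may instead draw $n$ with probability proportional to a weight $\alpha(n)$. Limit theorems in this setting are due, among others, to Alladi \cite{All}, Tenenbaum \cite{Ten17}, Elboim and Gorodetsky \cite{EG}, and Khan, Milinovich and Subedi \cite{KMS}. Fan \cite[Theorem 2.1]{Fan} extended the uniform estimate of \cite{GS} to a wide class of multiplicative weights, which need not be bounded on the primes. His proof starts from a mean value theorem of de la Bret\`eche and Tenenbaum \cite{BT} and develops a uniform formula for the sum of $\alpha(n)$ over the multiples of a squarefree number. It continues with a combinatorial expansion over the small primes and a separate treatment of the large ones. More recently, Tenenbaum \cite[\S3]{Ten25} evaluated weighted moments for weights bounded on the primes, by means of the effective mean value theorems of \cite{Ten17}.

The purpose of this paper is to prove Fan's theorem directly from its hypotheses. We need no sums over multiples, no combinatorial expansion, no splitting of the primes up to $x$, and no distinction of cases. None of the results mentioned above is used in the proof.

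\medskip
\noindent{\bf Definitions and notation.} The letter $p$ is reserved for primes, and $p^\nu\parallel n$ says that $p^\nu$ is the exact power of $p$ dividing $n$. A function $f\colon\N\to\R$ is \emph{additive} if $f(n)=\sum_{p^\nu\parallel n}f(p^\nu)$, and \emph{strongly additive} if $f(n)=\sum_{p\mid n}f(p)$. An integer is \emph{squareful} if no prime divides it exactly once. The symbols $O$, $\ll$ and $\asymp$ have their usual meanings.

\section{Main Results}\label{S:MR}
Throughout, $\alpha\colon\N\to\R_{\ge0}$ is a multiplicative function such that, for some constants $A_0,\beta,\sigma>0$, $\varrho_0\in[0,1)$ and $r\in(0,1)$,
\begin{alignat*}{2}
&\text{(i)}\quad&&\alpha(p^\nu)\ll p^{(\varrho_0+\sigma-1)\nu},\\
&\text{(ii)}\quad&&\sum_{p\le x}\frac{\alpha(p)\log p}{p^{\sigma-1}}=\beta x+O\left(\frac{x}{(\log x)^{A_0}}\right),\\
&\text{(iii)}\quad&&\sideset{}{'}\sum_p\bigg(\frac{\alpha(p)^2}{p^{2(r+\sigma-1)}}+\sum_{\nu\ge2}\frac{\alpha(p^\nu)}{p^{(r+\sigma-1)\nu}}\bigg)<\infty.
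\end{alignat*}
The dash allows finitely many primes to be omitted. Fan writes $\sigma_0$ for $\sigma$, and his class $\mathcal M^\ast$ consists of the weights that also satisfy, for some $\vartheta_0\ge0$,
\[\text{(iv)}\quad\sum_{\nu\ge1}\frac{\nu\alpha(p^\nu)}{p^{\sigma\nu}}\ll\frac{(\log\log(p+1))^{\vartheta_0}}{p}.\]
We do not assume (iv). For an additive function $f$ and $m\in\N$, put
\begin{gather*}
S(x):=\sum_{n\le x}\alpha(n),\qquad A(x):=\sum_{p\le x}\frac{\alpha(p)f(p)}{p^\sigma},\qquad B(x):=\sum_{p\le x}\frac{\alpha(p)f(p)^2}{p^\sigma},\\
M(x;m):=\frac1{S(x)}\sum_{n\le x}\alpha(n)(f(n)-A(x))^m,\qquad C_m:=\frac{m!}{2^{m/2}\Gamma(m/2+1)}.
\end{gather*}
Let $\chi_m$ be $1$ for even $m$ and $0$ for odd $m$, so that $\chi_mC_m$ is the $m$th standard Gaussian moment.

\begin{thm}\label{thmMain}
Let $\alpha$ satisfy \emph{(i)--(iii)}, and let $h_0>0$ be arbitrary. Let $f\colon\N\to\R$ be strongly additive, with $|f(p)|\le M$ for all $p$ and $B(x)\to\infty$ as $x\to\infty$. Then
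\[M(x;m)=C_mB(x)^{\frac m2}\left(\chi_m+O\left(\frac{Mm^{\frac32}}{\sqrt{B(x)}}\right)\right)\]
uniformly for all sufficiently large $x$ and all $1\le m\le h_0(B(x)/M^2)^{1/3}$. The implied constant depends only on $h_0$ and on the data in \emph{(i)--(iii)}.
\end{thm}

\begin{rmk}
This contains both cases of \cite[Theorem 2.1]{Fan}. For $\beta=1$, that theorem is the statement above with $\alpha\in\mathcal M^\ast$ and $h_0<(3/2)^{2/3}$. For $\beta\ne1$, it assumes $B(x)/(\log\log\log x)^2\to\infty$, has an extra factor $\log\log\log x$ in the error term, and covers $m\ll B(x)^{1/3}/(\log\log\log x)^{2/3}$. For large $x$ this range lies inside ours with $h_0=1$.
\end{rmk}

H\"older's inequality extends the result to additive functions.

\begin{thm}\label{thmAdd}
Let $\alpha$ satisfy \emph{(i)--(iii)}, and let $h_0>0$ and $\kappa\ge1$. Let $f\colon\N\to\R$ be additive, with $|f(p^\nu)|\le M\nu^\kappa$ for all prime powers and $B(x)\to\infty$ as $x\to\infty$. Then
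\[M(x;m)=C_mB(x)^{\frac m2}\left(\chi_m+O\left(\frac{Mm^{\kappa+\frac12}}{\sqrt{B(x)}}\right)\right)\]
uniformly for all sufficiently large $x$ and all $1\le m\le h_0(B(x)/M^2)^{1/(2\kappa+1)}$. The implied constant may now also depend on $\kappa$.
\end{thm}

This sharpens \cite[Theorem 2.2]{Fan}, where the exponent of $m$ is $\kappa+3/2$. The values $0\le\kappa<1$ allowed there are covered by our case $\kappa=1$.

\medskip
\noindent{\bf Overview of the proof of Theorem \ref{thmMain}.} Take $M=1$. By Cauchy's formula on the circle $|z|=\sqrt{m/B(x)}$, it is enough to know the mean value of $g=\alpha e^{zf}$ up to an error of $O(|z|)$ times the mean value of $|g|$. The values $g(p)$ may be irregular, but at this precision the trivial estimate $g(p)=\alpha(p)(1+O(|z|))$ suffices. Moreover, we are free to set $f(p)=0$ for $p>x$. The partial sums of $g$ then obey the same approximate differential equation as those of $\alpha$, with an error that can be integrated from $x$ to infinity. At infinity $g$ and $\alpha$ are easy to compare, since they differ in only finitely many Euler factors.

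The tools are not new. The differential equation method goes back to Wirsing \cite{Wir} and to Levin and Fa\u{\i}nle\u{\i}b \cite{LF}; see also \cite[Lemma 5.4]{HR74}. Fan uses it in \cite[Lemma 3.2]{Fan} to sum $\alpha(n)$ under a coprimality condition. The upper bound \eqref{Equ:upper} is of the type in \cite{HR79}, and Lemma \ref{lemMGF} is a comparison theorem of the kind studied in \cite{Ten17,Ten25}. The final use of Cauchy's formula, including the choice of radius, is as in \cite[Lemma 3.1]{Gor}. Our contribution is the observation that the classical method, applied directly to $g$, gives an error linear in $|z|$, and that this is all the theorem requires.

\section{Mean Values of Multiplicative Functions}\label{S:MVT}
We may assume that $A_0<1$. Unless stated otherwise, the implied constants in this section depend only on the data in (i)--(iii). Partial summation in (ii) gives
\begin{equation}\label{Equ:primes}
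\sum_{p\le t}\alpha(p)\log p=\frac\beta\sigma(t^\sigma-1)+O\left(\frac{t^\sigma}{(\log et)^{A_0}}\right)\qquad(t\ge1)
\end{equation}
and, for $t\ge2$ and $0<s\le1$,
\begin{equation}\label{Equ:Mertens}
\sum_{p\le t}\frac{\alpha(p)}{p^\sigma}=\beta\log\log t+O(1),\qquad\sum_p\frac{\alpha(p)}{p^{\sigma+s}}=\beta\log\frac1s+O(1).
\end{equation}
Put $\delta:=\frac12\min(\sigma,1-\varrho_0,1-r)$. By (iii), and by (i) for the omitted primes,
\begin{equation}\label{Equ:powers}
\sum_p\sum_{\nu\ge2}\frac{\alpha(p^\nu)+\alpha(p)\alpha(p^{\nu-1})}{p^{(\sigma-\delta)\nu}}\ll1.
\end{equation}
Indeed, the terms $\alpha(p^\nu)$ and $\alpha(p)^2$ are covered directly, and the others follow because $\alpha(p)\ll p^{\sigma-\delta}$ as a consequence.

Write
\[a_p:=\frac{\alpha(p)}{p^\sigma},\qquad E_p:=\sum_{\nu\ge0}\frac{\alpha(p^\nu)}{p^{\sigma\nu}},\qquad F_p:=1-\frac1{E_p}.\]
We have $a_p-a_p^2\le F_p\le\log E_p\le E_p-1$, and both $a_p^2$ and $E_p-1-a_p$ are summable over $p$ by \eqref{Equ:powers}. The same holds with $\sigma+s$ in place of $\sigma$. In view of \eqref{Equ:Mertens}, it follows that
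\begin{equation}\label{Equ:Euler}
\prod_{p\le t}E_p\asymp(\log t)^\beta,\qquad\sum_{n\ge1}\frac{\alpha(n)}{n^{\sigma+s}}\asymp s^{-\beta},\qquad\sum_p\left(|F_p-a_p|+F_p^2\right)\ll1.
\end{equation}

Now fix $x\ge3$, put $L:=\log x$, and let $f$ be real and strongly additive with $|f(p)|\le1$. Define
\[H(z):=\prod_{p\le x}\left(1+F_p\big(e^{zf(p)}-1\big)\right).\]
This is the moment generating function of $f$ in Kubilius's model \cite{Kub}, where each prime $p\le x$ occurs independently with probability $F_p$. In particular $|H(z)|\le H(\Re z)$. Neither $H$ nor the values $f(n)$ with $n\le x$ involve primes beyond $x$, so we may suppose that
\[f(p)=0\qquad\text{for all }p>x.\]
For $z\in\C$ with $|z|\le1$, let $g(n):=\alpha(n)e^{zf(n)}$. This function is multiplicative, and
\begin{equation}\label{Equ:factor}
\sum_{\nu\ge0}\frac{g(p^\nu)}{p^{\sigma\nu}}=E_p\left(1+F_p\big(e^{zf(p)}-1\big)\right).
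\end{equation}
Note that replacing $z$ by $\Re z$ replaces $g$ by $|g|$. Finally, for $u\ge0$ set
\[G(u):=e^{-\sigma u}\sum_{n\le e^u}g(n),\qquad T(u):=\int_0^uG(v)\,dv=\frac1\sigma\sum_{n\le e^u}g(n)\left(n^{-\sigma}-e^{-\sigma u}\right).\]
The first lemma says that $T$ nearly solves the equation $uT'=\beta T$.

\begin{lem}\label{lemODE}
Uniformly for $|z|\le1$ and $u\ge L$, we have
\[uG(u)-\beta T(u)\ll H(\Re z)\,u^{\beta-1}\left(u^{1-A_0}+|z|L\right).\]
\end{lem}

\begin{proof}
At first let $u\ge0$ be arbitrary, and put $y:=e^u$. Since $u=\log(y/n)+\sum_{p^\nu\parallel n}\log p^\nu$,
\[u\sum_{n\le y}g(n)=\sum_{k\le y}g(k)\Bigg(\log\frac yk+\sum_{\substack{p^\nu\le y/k\\p\nmid k}}g(p^\nu)\log p^\nu\Bigg).\]
We replace the inner sum by $\sum_{p\le y/k}g(p)\log p$. This deletes the terms with $\nu\ge2$ and inserts the terms $g(k)g(p)\log p$ with $p\mid k$. In the latter, write $k=p^{\nu-1}l$ with $\nu\ge2$ and $p\nmid l$. By \eqref{Equ:powers}, the total change is
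\[\ll\sum_{l\le y}|g(l)|\sum_{\substack{p^\nu\le y/l\\\nu\ge2}}\left(\alpha(p^\nu)+\alpha(p)\alpha(p^{\nu-1})\right)\log p^\nu\ll\sum_{l\le y}|g(l)|\left(\frac yl\right)^{\sigma-\delta}\log\frac yl.\]
The difference $g(p)-\alpha(p)$ is $O(|z|\alpha(p))$ and vanishes for $p>x$. So \eqref{Equ:primes} gives
\[\sum_{p\le t}g(p)\log p=\frac\beta\sigma(t^\sigma-1)+O\left(\frac{t^\sigma}{(\log et)^{A_0}}+|z|\min(t,x)^\sigma\right)\qquad(t\ge1),\]
and this error term also absorbs $\log t$ and $t^{\sigma-\delta}\log t$. Taking $t=y/k$ and dividing by $y^\sigma$, we obtain
\begin{equation}\label{Equ:basic}
uG(u)-\beta T(u)\ll\sum_{k\le e^u}\frac{|g(k)|}{k^\sigma}R(u-\log k),
\end{equation}
where
\[R(w):=(1+w)^{-A_0}+|z|\min\big(1,e^{\sigma(L-w)}\big)\]
is decreasing and at most $2$ for $w\ge0$.

Now suppose that $u\ge L$. By \eqref{Equ:factor} and \eqref{Equ:Euler},
\[P:=\sum_{k\le e^u}\frac{|g(k)|}{k^\sigma}\le H(\Re z)\prod_{p\le e^u}E_p\ll H(\Re z)u^\beta.\]
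Apply \eqref{Equ:basic} with $\Re z$ in place of $z$, at a point $v\in(0,u]$. There $T(v)$ and the right-hand side are both $O(P)$, so
\begin{equation}\label{Equ:upper}
e^{-\sigma v}\sum_{n\le e^v}|g(n)|\ll\frac Pv.
\end{equation}
For each integer $0\le j\le u/2$, the choice $v=u-j$ shows that the $k$ with $j\le u-\log k<j+1$ contribute $O(R(j)P/u)$ to the sum in \eqref{Equ:basic}. The remaining $k$ contribute at most $PR(u/2)$. As $R$ is decreasing, the whole sum is
\[\ll\frac Pu\sum_{0\le j\le u/2}R(j)\ll\frac Pu\left(u^{1-A_0}+|z|L\right).\qedhere\]
\end{proof}

Solving the differential equation gives the mean value we need.

\begin{lem}\label{lemMGF}
For all sufficiently large $x$ we have $S(x)\asymp x^\sigma(\log x)^{\beta-1}$ and, uniformly for $|z|\le1$,
\[\frac1{S(x)}\sum_{n\le x}\alpha(n)e^{zf(n)}=H(z)+O\left(H(\Re z)\left(|z|+(\log x)^{-A_0}\right)\right).\]
\end{lem}

\begin{proof}
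Put $\eta:=H(\Re z)(|z|+L^{-A_0})$. The function $T$ is continuous and piecewise smooth. For $u\ge L$, away from the jumps of $G$, Lemma \ref{lemODE} gives
\[\frac d{du}\frac{T(u)}{u^\beta}=\frac{uG(u)-\beta T(u)}{u^{\beta+1}}\ll H(\Re z)\left(\frac1{u^{1+A_0}}+\frac{|z|L}{u^2}\right).\]
The integral of the right-hand side over $[L,\infty)$ is $O(\eta)$. Hence $c(z):=\lim_{u\to\infty}T(u)/u^\beta$ exists, and $T(L)/L^\beta=c(z)+O(\eta)$. Lemma \ref{lemODE} at $u=L$ now yields
\begin{equation}\label{Equ:mean}
\sum_{n\le x}g(n)=x^\sigma L^{\beta-1}\big(\beta c(z)+O(\eta)\big).
\end{equation}

To identify $c(z)$, keep $x$ and $z$ fixed and let $s\to0^+$. Termwise integration gives
\[\sum_{n\ge1}\frac{g(n)}{n^{\sigma+s}}=s(\sigma+s)\int_0^\infty T(u)e^{-su}\,du.\]
Since $T(u)\ll_x(1+u)^\beta$, dominated convergence shows that
\[s^\beta\sum_{n\ge1}\frac{g(n)}{n^{\sigma+s}}=(\sigma+s)\int_0^\infty s^\beta T(t/s)e^{-t}\,dt\longrightarrow\sigma\Gamma(\beta+1)c(z).\]
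For $z=0$ we have $g=\alpha$, so $c(0)\asymp1$ by \eqref{Equ:Euler}. For general $z$, the Dirichlet series of $g$ and $\alpha$ have the same Euler factors at all $p>x$, and their quotient tends to $H(z)$ by \eqref{Equ:factor}. Thus $c(z)=H(z)c(0)$.

The case $z=0$ of \eqref{Equ:mean} reads $S(x)=\beta c(0)x^\sigma L^{\beta-1}(1+O(L^{-A_0}))$. We divide \eqref{Equ:mean} by this and use $|H(z)|\le H(\Re z)$ to finish the proof.
\end{proof}

\section{Computing Moments}\label{S:Moments}
We now prove Theorem \ref{thmMain}. Replacing $f$ by $f/M$, we may take $M=1$. Write $A=A(x)$ and $B=B(x)$.

Suppose that $|z|\le1/3$. Then $|e^{zf(p)}-1|\le\frac32|z|\le\frac12$, so we can take logarithms in the product defining $H(z)$. By the last estimate in \eqref{Equ:Euler} and the inequality $|f(p)|^3\le f(p)^2$,
\begin{equation}\label{Equ:logH}
\log H(z)=\sum_{p\le x}a_p\big(e^{zf(p)}-1\big)+O(|z|)=Az+\frac{Bz^2}2+O\left(|z|+B|z|^3\right).
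\end{equation}

Let $1\le m\le h_0B^{1/3}$, and put
\[\rho:=\sqrt{\frac mB},\qquad\varepsilon:=B\rho^3=\frac{m^{3/2}}{\sqrt B}.\]
Then $\rho\le\varepsilon\le h_0^{3/2}$, and $\rho\le1/3$ for large $x$. Also $B\ll\log\log x$ by \eqref{Equ:Mertens}, so $(\log x)^{-A_0}\ll\rho$. For $|z|\le\rho$, formula \eqref{Equ:logH} becomes $e^{-Az}H(z)=e^{Bz^2/2}(1+O(\varepsilon))$. We use this at both $z$ and $\Re z$ in Lemma \ref{lemMGF}. Since $\Re(z^2)\le(\Re z)^2$, the outcome is
\[\frac1{S(x)}\sum_{n\le x}\alpha(n)e^{z(f(n)-A)}-e^{Bz^2/2}\ll\varepsilon e^{B(\Re z)^2/2}\qquad(|z|\le\rho).\]
The left-hand side is entire, and its $m$th derivative at $0$ is $M(x;m)-\chi_mC_mB^{m/2}$. Cauchy's formula on the circle $z=\rho e^{i\theta}$ therefore gives
\[M(x;m)-\chi_mC_mB^{m/2}\ll\varepsilon\,\frac{m!\,e^{m/2}}{\rho^m}\int_0^{2\pi}e^{-\frac m2\sin^2\theta}\,d\theta\ll\varepsilon B^{m/2}\frac{m!}{\sqrt m}\left(\frac em\right)^{m/2}.\]
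By Stirling's formula,
\begin{equation}\label{Equ:Stirling}
C_m\asymp\frac{m!}{\sqrt m}\left(\frac em\right)^{m/2}\asymp\left(\frac me\right)^{m/2}.
\end{equation}
The error is thus $O(\varepsilon C_mB^{m/2})$, and Theorem \ref{thmMain} is proved.\qed

\section{Deduction of Theorem \ref{thmAdd}}\label{S:Add}
Again take $M=1$ and write $B=B(x)$. Let $\E$ and $\|\cdot\|_k$ denote the mean and the $L^k$ norm for the probability measure $\alpha(n)/S(x)$ on $n\le x$. Write $f(n)-A(x)=X+Y$, where $X:=\sum_{p\mid n}f(p)-A(x)$. If $q(n)$ is the product of the $p^\nu\parallel n$ with $\nu\ge2$, then, as $\kappa\ge1$,
\[|Y|\le2\sum_{p^\nu\parallel q(n)}\nu^\kappa\ll(\log q(n))^\kappa.\]

Lemma \ref{lemMGF} implies that $S(t)\asymp t^\sigma(\log et)^{\beta-1}$ for all $t\ge1$. Since $\log ex\le\log(ex/q)\log eq$ for $q\le x$, we get $S(x/q)/S(x)\ll q^{-\sigma}\log eq$. Hence \eqref{Equ:powers} gives
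\[\E\,q(n)^{\delta/2}\le\sum_{\substack{q\le x\\q\text{ squareful}}}q^{\delta/2}\alpha(q)\frac{S(x/q)}{S(x)}\ll\prod_p\bigg(1+\sum_{\nu\ge2}\frac{\alpha(p^\nu)}{p^{(\sigma-\delta)\nu}}\bigg)\ll1.\]
The inequality $t^b\le b^be^t$, with $t=\frac\delta2\log q(n)$ and $b=\kappa k$, now shows that $\|Y\|_k\ll k^\kappa$ for all $k\ge1$.

Let $k\in\{m,m+1\}$ be even, and put $W:=\sqrt{kB/e}$. In the given range of $m$ we have $k^\kappa\ll W/k$. Theorem \ref{thmMain}, with $2h_0$ in place of $h_0$, and \eqref{Equ:Stirling} give $\E X^k\ll W^k$. Therefore $\|X\|_k+\|Y\|_k\le W(1+O(1/k))$. By the mean value theorem and the inequalities of H\"older and Minkowski,
\begin{align*}
\left|\E(X+Y)^m-\E X^m\right|&\le m\|Y\|_k\left(\|X\|_k+\|Y\|_k\right)^{m-1}\\
&\ll m^{\kappa+1}W^{m-1}\ll C_mB^{m/2}\frac{m^{\kappa+1/2}}{\sqrt B}.
\end{align*}
Applying Theorem \ref{thmMain} to $\E X^m$ completes the proof.\qed

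\section{Concluding Remarks}\label{S:Final}
The factor $\log\log\log x$ in \cite{Fan} comes from a truncation. When $\beta\ne1$, the moments are computed there using only the primes up to $x^{1/v}$, with $\log v\asymp m\log\log\log x$, and the larger primes are estimated in absolute value. Lemma \ref{lemMGF} keeps all the primes up to $x$. The dependence among the large primes is accounted for by the term $|z|$ in its error, whatever the value of $\beta$.

Our argument relies on the multiplicativity of $\alpha e^{zf}$ and on the boundedness of $f(p)$. We make no claim about the further results of \cite[Theorems 2.3 and 2.4]{Fan}, which concern polynomial arguments and unbounded $f(p)$.

\end{document}
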